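\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{thmmain}{Theorem \ref{thm.main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title[Induced Ramsey theorem for countable hypergraphs]{The induced Ramsey theorem for countable $3$-uniform hypergraphs}
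\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s, Hajnal, and P\'osa proved in 1975 that the induced Ramsey theorem holds for countable graphs and finitely many colors. We prove in ZFC that it holds for countable $3$-uniform hypergraphs. More generally, we prove a Ne\v{s}et\v{r}il--R\"odl theorem for finite colorings of triples in structures of order type $\om$ with binary and ternary relations. This includes colorings of triangles in countable graphs. The proof uses normal filters on sets of elementary submodels, and needs neither large cardinals nor assumptions on cardinal arithmetic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

Ramsey's theorem finds an infinite monochromatic complete hypergraph in every finite coloring of the $k$-element sets of natural numbers. Induced Ramsey theory asks for monochromatic copies of hypergraphs which need not be complete. Given $k$-uniform hypergraphs $\bG$ and $\bH$, write $\bG\rightarrowtail(\bH)_r$ if every coloring of the edges of $\bG$ with $r$ colors is constant on the edges of some induced copy of $\bH$. We then call $\bG$ a {\em host} for $\bH$.

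For finite $r$, finite graphs have hosts by work of Deuber \cite{Deuber}, Erd\H{o}s, Hajnal, and P\'osa \cite{EHP}, and R\"odl \cite{Rodl}. Ne\v{s}et\v{r}il and R\"odl \cite{NR} and Abramson and Harrington \cite{AH} extended this to finite hypergraphs and finite ordered relational structures. For infinite graphs, the basic positive result is the following.

\begin{thm}[Erd\H{o}s--Hajnal--P\'osa, \cite{EHP}]\label{thm.EHP}
For every countable graph $\bH$ and every positive integer $r$, there is a graph $\bG$ such that $\bG\rightarrowtail(\bH)_r$.
\end{thm}

Compactness does not yield this theorem, and it was shown in \cite{EHP} that the host cannot always be countable. Beyond countable graphs, the existence of hosts depends on the model of set theory. Hajnal and Komj\'ath \cite{HK} proved that consistently some graph of size $\aleph_1$ has no host for two colors. Komj\'ath \cite{Komjath} proved that every nontrivial set forcing adds a counterexample for some number of colors. In the other direction, Shelah \cite{Shelah289} used class forcing to obtain positive consistency results for graphs and for more general structures. In ZFC, Hajnal \cite{Hajnal} found hosts for finite graphs and infinitely many colors. Section 4.4 of \cite{Reiher} surveys these results.

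This leaves the question of whether ZFC proves the analogue of Theorem \ref{thm.EHP} for hypergraphs. To our knowledge it has been open in every uniformity greater than two. The closest theorem of ZFC that we know is due to Balko, Chodounsk\'y, Hubi\v{c}ka, Kone\v{c}n\'y, and Vena \cite{BCHKV}, who proved that the generic $3$-uniform hypergraph has finite big Ramsey degrees. That theorem gives induced copies with a bounded number of colors. We obtain a single color.

\begin{thm}\label{thm.hypergraphs}
There is a $3$-uniform hypergraph $\bG$ of cardinality $2^{\beth_\om}$ such that $\bG\rightarrowtail(\bH)_r$ for every countable $3$-uniform hypergraph $\bH$ and every positive integer $r$.
\end{thm}

Theorem \ref{thm.hypergraphs} is a special case of a structural result. For a finite set $\Sigma$, a {\em $\Sigma$-structure} is a linearly ordered set whose pairs and triples are labeled by elements of $\Sigma$. The {\em type} of a triple is the element of $\Sigma^4$ listing the labels of its three pairs and its own label (see Definition \ref{defn.structure}).

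\begin{thm}\label{thm.main}
Let $\Sigma$ be a finite set with at least two elements. There is a $\Sigma$-structure $\bG$ of cardinality $2^{\beth_\om}$ with the following property. For every positive integer $r$ and every coloring of the triples of $\bG$ with $r$ colors, there is a function $g:\Sigma^4\to r$ such that every $\Sigma$-structure of order type $\om$ has a copy in $\bG$ in which the color of each triple is the value of $g$ at its type.
\end{thm}

To deduce Theorem \ref{thm.hypergraphs}, take $\Sigma=\{0,1\}$ and let the edges of the host be the triples labeled $1$. We may assume that $\bH$ has vertex set $\om$. Label its edges $1$, and label all its pairs and all its other triples $0$. All edges then have the same type, so they receive one color. If the non-edges are also colored, they too receive one color. Using the labels of pairs instead, we obtain a graph in which every finite coloring of the triangles is constant on the triangles of an induced copy of the Rado graph.

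Our starting point is the dichotomy behind Theorem \ref{thm.EHP}. Either a given color occurs between any two large sets of vertices, or one can pass to large sets between which it is absent. For triples there is a new difficulty. Each vertex $v$ that we choose induces a coloring of the pairs of later vertices. Making this coloring constant may destroy the relations which the later vertices must have to the vertices chosen before $v$. Thus the coloring induced by $v$ must be dealt with before we know what the earlier choices will require.

The proof has three main ingredients. First, large sets of vertices are replaced by normal filters on sets of elementary submodels, which we call {\em cells}. Two cells may be joined by a binary relation which is large in a hereditary sense. Second, for a single vertex $v$ and a countably closed model $N$, we stabilize the coloring induced by $v$ against all requirements belonging to $N$, although $v\notin N$ (Theorem \ref{thm.frame}). Third, the restrictions needed for this stabilization do belong to $N$, so pressing down makes them independent of $N$. The result is one system of cells which is prepared for all requirements (Theorem \ref{thm.prepared}). The use of elementary submodels together with ideals to prove partition relations follows Baumgartner, Hajnal, and Todorcevic \cite{BHT}.

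\section{Labeled structures and normal filters}\label{sec.background}

Subsection \ref{subsec.structures} defines the host, and Subsection \ref{subsec.filters} states the facts about filters that we need. We work in ZFC and identify each natural number with the set of its predecessors. For a binary relation $P$, we write $P(x)=\{y:(x,y)\in P\}$.

\subsection{Labeled structures and the host}\label{subsec.structures}

\begin{defn}\label{defn.structure}
A {\em $\Sigma$-structure} is a linearly ordered set $B$ together with a map $\lab:[B]^2\cup[B]^3\to\Sigma$. An {\em embedding} is a strictly increasing map which preserves labels, and a {\em copy} is the image of an embedding. The {\em type} of a triple $u<x<y$ is
\[
\bigl(\lab(u,x),\ \lab(u,y),\ \lab(x,y),\ \lab(u,x,y)\bigr).
\]
\end{defn}

From now on $\Sigma\ge 2$ is a fixed natural number. Let $\kappa_n=\beth_{n+1}$ for $-1\le n<\om$, and let $\lambda=\beth_\om$. Thus $\kappa_n^{\kappa_{n-1}}=\kappa_n$ for $n<\om$. Let $L_n$ be the interval of ordinals $[\kappa_n,\kappa_n^+)$, and put
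\[
V_n=L_n\times{}^{\lambda\times\lambda}\Sigma,\qquad V=\bigcup_{n<\om}V_n.
\]
We write $x\in V$ as $(a_x,b_x)$. Fix a linear order of $V$ in which $V_n$ precedes $V_m$ whenever $n<m$. The host $\bG$ has universe $V$, and its increasing pairs and triples are labeled by
\begin{equation}\label{eq.labels}
\lab(x,y)=b_x(0,a_y),\qquad \lab(u,x,y)=b_x(a_u,a_y).
\end{equation}
Clearly $|V|=2^\lambda$.

\begin{notation}
A {\em pattern} is a finite partial function $\sigma$ from $\lambda$ to $\Sigma$. Let
\[
[\sigma]=\{(x,y)\in V^2: b_x(\alpha,a_y)=\sigma(\alpha)\text{ for all }\alpha\in\dom\sigma\}.
\]
The pattern $\{(\alpha,s)\}$ is denoted by $\alpha\mapsto s$.
\end{notation}

\begin{convention}
We fix a positive integer $r$ and a coloring $c:[V]^3\to r$. For $v\in V$, define $c_v:V^2\to r$ by $c_v(x,y)=c(\{v,x,y\})$ if $v,x,y$ are distinct, and $c_v(x,y)=0$ otherwise.
\end{convention}

\subsection{Normal filters}\label{subsec.filters}

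All filters and ideals are proper. Let $Z$ be an infinite set and let $\cF$ be a filter on some $Q\sse\cP(Z)$. A subset of $Q$ is {\em positive} if it meets every member of $\cF$. A property holds for {\em almost all} $R$ if it holds on a member of $\cF$. The filter is {\em fine} if each $z\in Z$ belongs to almost all $R$. It is {\em normal} if for every family $\langle A_z:z\in Z\rangle$ of members of $\cF$, almost all $R$ belong to $\bigcap_{z\in R}A_z$. A set $\cS\sse\cP(Z)$ is {\em stationary} if for every $F:Z^{<\om}\to Z$, some member of $\cS$ is closed under $F$. The following facts are standard; see \cite{Foreman}.

\begin{fact}\label{fact.normal}
If $\cS$ is stationary, then the sets $A\sse\cS$ with $\cS\setminus A$ nonstationary form a normal fine filter, called the {\em club filter on $\cS$}. Every normal fine filter $\cF$ on $Q\sse\cP(Z)$ has the following properties.
\begin{enumerate}
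\item If $A$ is positive, then the filter $\cF|A$ generated by $\cF\cup\{A\}$ is normal and fine.
\item (Pressing down) If $F(R)\in R$ for almost all $R$, then $F$ is constant on a positive set.
\item For every $F:Z^{<\om}\to Z$, almost all $R$ are closed under $F$.
\item If $\kappa$ is an infinite cardinal and $\kappa\sse R$ for all $R\in Q$, then $\cF$ is $\kappa^+$-complete.
\end{enumerate}
\end{fact}

\begin{thm}[Ulam, \cite{Ulam}]\label{thm.Ulam}
Let $\kappa$ be an infinite cardinal, and let $J$ be a $\kappa^+$-complete ideal on a set of size $\kappa^+$ which contains all singletons. Then there are $\kappa^+$ pairwise disjoint subsets which are not in $J$.
\end{thm}

\section{Cells and links}\label{sec.cells}

In Subsection \ref{subsec.cells} we assign vertices of $\bG$ to elementary submodels and define cells. Subsection \ref{subsec.links} introduces the relations which join cells and proves a pigeonhole principle for them.

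\subsection{Cells}\label{subsec.cells}

Let $\Omega=H\bigl((2^{2^\lambda})^+\bigr)$, so that every pattern and every ideal on one of the sets $V_m$ belongs to $\Omega$. For $n<\om$, let $Q_n$ be the set of all $R\prec(\Omega,\in)$ such that
\[
|R|=\kappa_n,\qquad \kappa_n+1\sse R,\qquad {}^{\kappa_{n-1}}R\sse R.
\]
Since $\kappa_n^{\kappa_{n-1}}=\kappa_n$, the set $Q_n$ is stationary in $\cP(\Omega)$. For $R\in Q_n$, the set $R\cap\kappa_n^+$ is an ordinal in $L_n$.

Let $\mathbb{I}_m$ be the set of all $\kappa_m^+$-complete ideals on $V_m$ which contain $\{y\in V_m:a_y=\beta\}$ for every $\beta\in L_m$. The next lemma rests on a disjoint refinement argument of the kind used for Ulam's problem on sets of measures; see \cite{Taylor}.

\begin{lem}\label{lem.vertex}
For every $R\in Q_n$ there is an $x\in V_n$ with $a_x=R\cap\kappa_n^+$ such that $[\sigma](x)\cap V_m\notin J$ whenever $m>n$, $J\in\mathbb{I}_m\cap R$, and $\sigma\in R$ is a pattern.
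\end{lem}

\begin{proof}
The intervals $L_m$ are pairwise disjoint, so it suffices to define $b_x$ on $\lambda\times L_m$ for a fixed $m>n$. List the relevant pairs as $(J_\xi,\sigma_\xi)$ for $\xi<\mu$, where $\mu\le\kappa_n$. Let $J'_\xi$ be the ideal of those $Z\sse L_m$ for which $\{y\in V_m:a_y\in Z\}\in J_\xi$. By Theorem \ref{thm.Ulam}, for each $\xi$ there is a partition of $L_m$ into $\kappa_n$ sets, none of which is in $J'_\xi$. The common refinement of these partitions has at most $2^{\kappa_n}\le\kappa_m$ classes. By $\kappa_m^+$-completeness, for each $\xi$ at least $\kappa_n$ of these classes are not in $J'_\xi$. We can therefore choose distinct classes $Z_\xi\notin J'_\xi$ by recursion. Put $b_x(\alpha,\beta)=\sigma_\xi(\alpha)$ for $\alpha\in\dom\sigma_\xi$ and $\beta\in Z_\xi$. The other values are arbitrary.
\end{proof}

For each $n<\om$ and $R\in Q_n$, fix such a vertex and call it $x_R$.

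\begin{defn}[Cell]
A {\em cell of level $n$} is a normal fine filter on $Q_n$. Given such a cell $\cF$, a set $E\sse V$ is {\em $\cF$-positive} if $\{R\in Q_n:x_R\in E\}$ is positive. We let $\id(\cF)$ be the ideal of subsets of $V_n$ which are not $\cF$-positive.
\end{defn}

By Fact \ref{fact.normal}(4), a cell $\cF$ of level $n$ is $\kappa_n^+$-complete. By fineness, each $\beta\in L_n$ is less than $R\cap\kappa_n^+$ for almost all $R$. Hence $\id(\cF)\in\mathbb{I}_n$. Thus $\id(\cF)$ is an element of $\Omega$, although $\cF$ is not.

\subsection{Links and systems}\label{subsec.links}

\begin{defn}[Link]\label{defn.link}
A {\em link} is a pair $\ell=(P,U)$, where $P\sse V^2$ and $U\sse\lambda$ is finite. We call $P$ the {\em relation} of $\ell$. Write $(P',U')\le(P,U)$ if $P'\sse P$ and $U'\supseteq U$. A pattern $\sigma$ is {\em free for $\ell$} if $U\cap\dom\sigma=\emptyset$, and in that case we put
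\[
\ell[\sigma]=(P\cap[\sigma],\,U\cup\dom\sigma).
\]

Let $n<m$ and let $\cG$ be a cell of level $m$. We say that $R\in Q_n$ {\em reaches $\cG$ along $\ell$} if the set $(P\cap[\sigma])(x_R)$ is $\cG'$-positive whenever $\sigma\in R$ is a pattern free for $\ell$ and $\cG'\supseteq\cG$ is a cell with $\id(\cG')\in R$. Given a cell $\cF$ of level $n$, we say that $\ell$ {\em joins $\cF$ to $\cG$} if $\cF$-almost all $R$ reach $\cG$ along $\ell$.
\end{defn}

\begin{fact}\label{fact.links}
Let $\cF$ and $\cG$ be cells of levels $n<m$.
\begin{enumerate}
\item The link $(V^2,\emptyset)$ joins $\cF$ to $\cG$.
\item If $R$ reaches $\cG$ along $\ell$, then it reaches every cell extending $\cG$ along $\ell$. If $\ell$ joins $\cF$ to $\cG$, then it joins every cell extending $\cF$ to every cell extending $\cG$.
\item If $\ell$ joins $\cF$ to $\cG$ and $\sigma$ is free for $\ell$, then $\ell[\sigma]$ joins $\cF$ to $\cG$.
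\end{enumerate}
\end{fact}

\begin{proof}
Part (1) follows from Lemma \ref{lem.vertex}, and (2) is immediate. For (3), almost all $R$ contain $\sigma$. For such $R$, if $\sigma'\in R$ is free for $\ell[\sigma]$, then $\sigma\cup\sigma'$ is a pattern in $R$ which is free for $\ell$.
\end{proof}

The following pigeonhole principle treats many links leaving the same cell at once.

\begin{lem}\label{lem.pigeonhole}
Let $\cX$ be a cell of level $m$, let $\mu\le\kappa_{m-1}$, and let $h:V^2\to r$. Suppose that for each $\xi<\mu$, the link $\ell_\xi$ joins $\cX$ to a cell $\cY_\xi$. Then there are cells $\cX'\supseteq\cX$ and $\cY'_\xi\supseteq\cY_\xi$ and links $\ell'_\xi\le\ell_\xi$ such that for each $\xi<\mu$, the link $\ell'_\xi$ joins $\cX'$ to $\cY'_\xi$ and $h$ is constant on its relation.
\end{lem}

\begin{proof}
Write $\ell_\xi=(P_\xi,U_\xi)$, and let $m_\xi$ be the level of $\cY_\xi$. By completeness, $\cX$-almost all $R$ contain every $\id(\cY_\xi)$ and reach every $\cY_\xi$ along $\ell_\xi$. Fix such an $R$ and some $\xi<\mu$. Call a pair $(J,\sigma)\in R$ {\em eligible} if $\sigma$ is a pattern free for $\ell_\xi$ and $J=\id(\cY)$ for some cell $\cY\supseteq\cY_\xi$. The pair $(\id(\cY_\xi),\emptyset)$ is eligible. For each eligible pair, the set
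\[
C(J,\sigma)=\{i<r:(P_\xi\cap[\sigma]\cap h^{-1}\{i\})(x_R)\cap V_{m_\xi}\notin J\}
\]
is nonempty. Choose an eligible pair $(J_\xi,\sigma_\xi)$ for which this set has least size, and choose $i_\xi\in C(J_\xi,\sigma_\xi)$.

The sequence $\langle(J_\xi,\sigma_\xi,i_\xi):\xi<\mu\rangle$ belongs to $R$, since $R$ is closed under $\kappa_{m-1}$-sequences. By pressing down, it is the same for all $R$ in some positive set $A$. Put $\cX'=\cX|A$. Using this constant sequence, choose cells $\cY'_\xi\supseteq\cY_\xi$ with $\id(\cY'_\xi)=J_\xi$, and put
\[
\ell'_\xi=(P_\xi\cap[\sigma_\xi]\cap h^{-1}\{i_\xi\},\ U_\xi\cup\dom\sigma_\xi).
\]

Let $R\in A$, let $\sigma\in R$ be free for $\ell'_\xi$, and let $\cY\supseteq\cY'_\xi$ be a cell with $\id(\cY)\in R$. Then $(\id(\cY),\sigma_\xi\cup\sigma)$ is eligible, and $C(\id(\cY),\sigma_\xi\cup\sigma)\sse C(J_\xi,\sigma_\xi)$. By minimality these two sets are equal, so the first contains $i_\xi$. Hence $R$ reaches $\cY'_\xi$ along $\ell'_\xi$.
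\end{proof}

\begin{defn}[System]\label{defn.system}
A {\em system} $S$ consists of
\begin{enumerate}
\item an infinite {\em index set} $I\sse\om$;
\item a cell $\cF_n$ of level $n$, for each $n\in I$;
\item a link $\ell^e_{nm}$ joining $\cF_n$ to $\cF_m$, with relation contained in $[0\mapsto e]$, for all $n<m$ in $I$ and $e\in\Sigma$.
\end{enumerate}
We write $S'\le S$ if the index set of $S'$ is contained in that of $S$, each cell of $S'$ extends the corresponding cell of $S$, and each link of $S'$ is $\le$ the corresponding link of $S$.
\end{defn}

Systems exist. By Fact \ref{fact.links}, we may take $I=\om$, the club filters on the sets $Q_n$, and the links $([0\mapsto e],\{0\})$.

\section{Frames and prepared systems}\label{sec.frames}

We now prepare a system for the colorings $c_v$. Subsection \ref{subsec.models} introduces models which are large enough to contain cells. In Subsections \ref{subsec.frames} and \ref{subsec.homogeneous} we work with one such model and its associated vertex. Subsection \ref{subsec.prepared} removes the dependence on the model.

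\subsection{Models containing cells}\label{subsec.models}

Fix a regular cardinal $\chi$ with $\cP(\cP(\cP(\Omega)))\in H(\chi)$.

\begin{defn}
An {\em $n$-model} is an $N\prec(H(\chi),\in)$ of size $\kappa_n$ such that ${}^\om N\sse N$, the set $R_N=N\cap\Omega$ belongs to $Q_n$, and $N$ contains $\Omega$, the sequence $\langle (V_m,Q_m):m<\om\rangle$, and the map $R\mapsto x_R$. It is {\em generic} for a cell $\cF$ of level $n$ if $R_N\in A$ for all $A\in\cF\cap N$.
\end{defn}

The next lemma is a version, for countably closed models, of Burke's theorem \cite{Burke} that every normal filter is a projection of the club filter on a stationary set.

\begin{lem}\label{lem.generic}
For every cell $\cF$ of level $n$, the set of $n$-models which are generic for $\cF$ is stationary in $\cP(H(\chi))$.
\end{lem}

\begin{proof}
Let $F:H(\chi)^{<\om}\to H(\chi)$. Since $|\Omega|^{\aleph_0}=|\Omega|$, there is an $M\prec H(\chi)$ of size $|\Omega|$ which includes $\Omega$, contains the three parameters in the definition, and is closed under $F$ and under $\om$-sequences. Fix a bijection $\varphi:\Omega\to M$. We check that $N=\varphi[R]$ is as required for $\cF$-almost all $R$.

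By fineness and Fact \ref{fact.normal}(3), almost always $N$ contains the parameters and is closed under $F$ and under Skolem functions for $M$. Almost all $R$ are closed under $\varphi^{-1}\restriction\Omega$ and under $\varphi\restriction\varphi^{-1}[\Omega]$, and then $N\cap\Omega=R$. Almost all $R$ are closed under the map $z\mapsto\varphi^{-1}(\varphi\circ z)$ on ${}^\om\Omega$. Since ${}^\om R\sse R$, this gives ${}^\om N\sse N$. Finally, by normality, almost all $R$ belong to $\varphi(z)$ for every $z\in R$ with $\varphi(z)\in\cF$.
\end{proof}

\subsection{Positions and frames}\label{subsec.frames}

\begin{convention}\label{conv.N}
In this subsection and the next, we fix an $n$-model $N$ and put $v=x_{R_N}$ and $\alpha=a_v$. All cells considered have level greater than $n$.
\end{convention}

Since $\alpha=N\cap\kappa_n^+$, we have $\alpha\notin N$. Therefore the patterns $\alpha\mapsto s$ are free for every link in $N$.

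\begin{defn}[Target]
A {\em target} is a pair $t=(\ell,\cG)\in N$ such that $R_N$ reaches the cell $\cG$ along the link $\ell$. We write $(\ell',\cG')\le(\ell,\cG)$ if $\ell'\le\ell$ and $\cG'\supseteq\cG$. A cell $\cX$, which need not be in $N$, {\em realizes} $t$ if $\cX\supseteq\cG$ and $(v,x_R)$ lies in the relation of $\ell$ for $\cX$-almost all $R$.

A set of cells is {\em open} if it is closed under passing to larger cells. It is {\em dense below $t$} if every target $t'\le t$ is realized by one of its members.
\end{defn}

If $t'\le t$, then every cell realizing $t'$ realizes $t$. Moreover, every target $((P,U),\cG)$ is realized. Indeed, $\id(\cG)\in N\cap\Omega=R_N$, so $P(v)$ is $\cG$-positive, and we may restrict $\cG$ to $\{R:x_R\in P(v)\}$.

\begin{defn}[Position]
A {\em position} $p$ of level $m$ consists of a cell $\cG_p$ of level $m$ and, for each $e\in\Sigma$, a target $t^e_p$ with cell $\cG_p$ and an open set $\cO^e_p$ of cells realizing $t^e_p$ which is dense below $t^e_p$. We write $q\le p$ if $t^e_q\le t^e_p$ and $\cO^e_q\sse\cO^e_p$ for all $e$. A set $\cA$ of cells is {\em $e$-large in $p$} if $\cO^e_q\sse\cA$ for some $q\le p$.
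\end{defn}

\begin{lem}\label{lem.positions}
Let $p$ be a position and let $e\in\Sigma$.
\begin{enumerate}
\item If $t\le t^e_p$ is a target and $\cA\sse\cO^e_p$ is open and dense below $t$, then there is a $q\le p$ with $t^e_q=t$ and $\cO^e_q\sse\cA$.
\item If $\cA$ is open and meets $\cO^e_q$ for every $q\le p$, then $\cA$ is $e$-large in $p$.
\item If $\cA_0,\dots,\cA_{r-1}\sse\cO^e_p$ are open and their union is dense below $t^e_p$, then one of them is $e$-large in $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\cG_q$ be the cell of $t$. Put $t^e_q=t$, and let $\cO^e_q$ consist of the members of $\cA$ realizing $t$. For $d\ne e$, obtain $t^d_q$ from $t^d_p$ by replacing its cell with $\cG_q$. This is a target by Fact \ref{fact.links}(2). Let $\cO^d_q$ consist of the members of $\cO^d_p$ realizing it.

(2) By (1), every target $t\le t^e_p$ equals $t^e_q$ for some $q\le p$. Hence $\cA\cap\cO^e_p$ is dense below $t^e_p$, and (1) applies again.

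(3) Otherwise, by (1), no $\cA_i$ is dense below any target $t\le t^e_p$. Choose targets $t^e_p\ge t_0\ge\dots\ge t_{r-1}$ such that no member of $\cA_i$ realizes $t_i$. Then no member of the union realizes $t_{r-1}$, a contradiction.
\end{proof}

\begin{defn}[Frame]
A {\em row} is a sequence $\vec p=\langle p_m:m\in I\rangle$, where $I\sse\om\setminus(n+1)$ is infinite and $p_m$ is a position of level $m$. A {\em frame} $\Phi$ is a row $\vec p$ together with links $\ell^f_{mm'}\in N$, for $m<m'$ in $I$ and $f\in\Sigma$, which form a system with the cells $\cG_{p_m}$.

For rows and for frames, $\le$ means that the index set shrinks and that the remaining positions and links decrease. We write $\le_0$ if in addition the least index stays the same.
\end{defn}

By Fact \ref{fact.links}(2), if we replace the row of a frame by a smaller row and keep the links, we again have a frame.

\subsection{Homogeneous frames}\label{subsec.homogeneous}

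A set of pairs of cells is {\em open} if it is closed under enlarging either coordinate.

\begin{notation}\label{notn.W}
For a link $\ell\in N$, $s\in\Sigma$, and $i<r$, let $W(\ell,s,i)$ be the set of pairs $(\cX,\cY)$ of cells which are joined by some link $\ell'\le\ell[\alpha\mapsto s]$ on whose relation $c_v$ has constant value $i$.

Let $\Phi$ be a frame with least index $m$, and let $f\in\Sigma$. Let $W_\Phi(f,s,i)$ be the set of pairs $(\cX,\cY)$ such that $\cX$ has level $m$, the level $m'>m$ of $\cY$ is an index of $\Phi$, and $(\cX,\cY)\in W(\ell^f_{mm'},s,i)$.
\end{notation}

These sets are open. If $\Psi\le_0\Phi$, then $W_\Psi(f,s,i)\sse W_\Phi(f,s,i)$.

\begin{defn}\label{defn.homogeneous}
Let $\vec p$ be a row with least index $m$, and let $d,e\in\Sigma$. An open set $W$ of pairs is {\em $(d,e)$-positive on $\vec p$} if there is an $\cX\in\cO^d_{p_m}$ such that $W(\cX)$ is $e$-large in $p_{m'}$ for infinitely many indices $m'$.

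Let $g:\Sigma^4\to r$. A frame $\Phi$ is {\em $g$-homogeneous at} an index $m$ if the following holds. Whenever $\Psi_0,\dots,\Psi_j\le\Phi$ are frames with a common row $\vec q$ whose least index is $m$, and $d,e\in\Sigma$, the set
\[
\bigcap_{j'\le j}\ \bigcap_{f,s\in\Sigma}W_{\Psi_{j'}}\bigl(f,s,g(d,e,f,s)\bigr)
\]
is $(d,e)$-positive on $\vec q$. The frame is {\em $g$-homogeneous} if this holds at each of its indices.
\end{defn}

\begin{lem}\label{lem.onestep}
For every frame $\Phi$ there are $\Phi'\le_0\Phi$ and $g:\Sigma^4\to r$ such that $\Phi'$ is $g$-homogeneous at its least index.
\end{lem}

\begin{proof}
Let $m$ be the least index. The requirement for a given pair $(d,e)$ involves only the values $g(d,e,\cdot,\cdot)$ and is inherited by $\le_0$-smaller frames. We may therefore treat the finitely many pairs in turn. Fix $(d,e)$, and write ``positive'' for ``$(d,e)$-positive''. Note that a set which is positive on some $\vec q\le_0\vec p$ is positive on $\vec p$. Call an open set of pairs {\em thick on $\vec p$} if it is positive on every $\vec q\le_0\vec p$. The set of all pairs of cells is thick on every row.

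For a frame $\Psi\le_0\Phi$ and an open set $W$ which is thick on the row of $\Psi$, put
\[
\Gamma(\Psi,W)=\{(f,s,i):W\cap W_\Psi(f,s,i)\text{ is positive on the row of }\Psi\}.
\]
This finite set can only shrink when $\Psi$ and $W$ decrease.

\begin{claim}\label{claim.color}
For all $f,s\in\Sigma$ there is an $i<r$ with $(f,s,i)\in\Gamma(\Psi,W)$.
\end{claim}

\begin{proof}
Let $\Psi$ have row $\vec p$ and links $\ell^f_{mm'}$. Since $W$ is positive on $\vec p$, there are $\cX\in\cO^d_{p_m}$, an infinite set $K$ of indices greater than $m$, and positions $q_{m'}\le p_{m'}$ with $\cO^e_{q_{m'}}\sse W(\cX)$ for $m'\in K$. For each $m'\in K$ and each target $t\le t^e_{q_{m'}}$, choose $\cY_t\in\cO^e_{q_{m'}}$ realizing $t$. By Fact \ref{fact.links}, the link $\ell^f_{mm'}[\alpha\mapsto s]$ joins $\cX$ to $\cY_t$.

There are at most $|N|=\kappa_n\le\kappa_{m-1}$ targets. Apply Lemma \ref{lem.pigeonhole} to all these links, with $h=c_v$, and let $\cX'\supseteq\cX$ be the resulting cell. For each $m'\in K$, the open sets
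\[
\cO^e_{q_{m'}}\cap W_\Psi(f,s,i)(\cX')\qquad(i<r)
\]
have a union which is dense below $t^e_{q_{m'}}$. By Lemma \ref{lem.positions}(3), one of them is $e$-large in $q_{m'}$, and hence in $p_{m'}$. The same $i$ works for infinitely many $m'$. By openness, $\cX'\in\cO^d_{p_m}$ and $\cO^e_{q_{m'}}\sse W(\cX')$. Thus $\cX'$ witnesses that $W\cap W_\Psi(f,s,i)$ is positive on $\vec p$.
\end{proof}

Choose $\Phi'\le_0\Phi$ and $W$, thick on the row of $\Phi'$, so that $\Gamma=\Gamma(\Phi',W)$ has least size. By Claim \ref{claim.color}, we can choose the values $g(d,e,f,s)$ so that $(f,s,g(d,e,f,s))\in\Gamma$ for all $f,s$.

\begin{claim}\label{claim.thick}
Suppose that $\Psi\le_0\Phi'$, that $W'\sse W$ is thick on the row of $\Psi$, and that $(f,s,i)\in\Gamma$. Then $W'\cap W_\Psi(f,s,i)$ is thick on the row of $\Psi$.
\end{claim}

\begin{proof}
Let $\vec q$ be $\le_0$ the row of $\Psi$, and let $\Psi'$ be the frame with row $\vec q$ and the links of $\Psi$. Then $W'$ is thick on $\vec q$ and $\Gamma(\Psi',W')\sse\Gamma$. By minimality, equality holds. Hence $W'\cap W_{\Psi'}(f,s,i)$ is positive on $\vec q$, and so is the larger set $W'\cap W_\Psi(f,s,i)$.
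\end{proof}

Now let $\Psi_0,\dots,\Psi_j\le_0\Phi'$ have the common row $\vec q$. Start with $W$, which is thick on $\vec q$, and intersect it with the sets $W_{\Psi_{j'}}(f,s,g(d,e,f,s))$ one at a time. By Claim \ref{claim.thick}, each intersection is thick on $\vec q$. In particular the last one is positive on $\vec q$, as required.
\end{proof}

\begin{thm}\label{thm.frame}
For every frame $\Phi$ there are $g:\Sigma^4\to r$ and a $g$-homogeneous frame $\Phi^*\le\Phi$.
\end{thm}

\begin{proof}
Let $\Phi_0=\Phi$. Given $\Phi_j$ with least index $m_j$, use Lemma \ref{lem.onestep} to find $\Phi'_j\le_0\Phi_j$ which is $g_j$-homogeneous at $m_j$. Obtain $\Phi_{j+1}$ from $\Phi'_j$ by deleting the index $m_j$. Choose $g$ such that $I^*=\{m_j:g_j=g\}$ is infinite. Let $\Phi^*$ have index set $I^*$, with the position at $m_j$ and the links leaving $m_j$ taken from $\Phi'_j$. This is a frame by Fact \ref{fact.links}(2). Every frame $\Psi\le\Phi^*$ with least index $m_j$ satisfies $\Psi\le\Phi'_j$. Hence $\Phi^*$ is $g$-homogeneous.
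\end{proof}

\subsection{Prepared systems}\label{subsec.prepared}

We now let the model vary, and speak of {\em $N$-frames}. The {\em skeleton} $\sk(\Phi)$ of an $N$-frame $\Phi$ consists of its index set, its targets $t^e_{p_m}$, and its links $\ell^f_{mm'}$. The open sets are forgotten. The skeleton is a countable array of elements of $N$, so
\begin{equation}\label{eq.skeleton}
\sk(\Phi)\in N.
\end{equation}
A system $S$ and an index $n$ of $S$ determine an array $\sk_n(S)$ of the same shape. In the notation of Definition \ref{defn.system}, it consists of the set $I\setminus(n+1)$, the pairs $(\ell^e_{nm},\cF_m)$ for $m>n$, and the links $\ell^f_{mm'}$ for $m'>m>n$. We order such arrays as before, so that $\le$ means a smaller index set, larger cells, and smaller links.

\begin{defn}\label{defn.prepared}
A system $S$ is {\em $g$-prepared at} an index $n$ if for every $z\in H(\chi)$, the following holds for $\cF_n$-almost all $R$. There are an $n$-model $N$ and a $g$-homogeneous $N$-frame $\Phi$ such that
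\[
z\in N,\qquad R_N=R,\qquad \sk_n(S)\le\sk(\Phi).
\]
\end{defn}

This property is inherited by every $S'\le S$ which has $n$ as an index.

\begin{thm}\label{thm.prepared}
There are a function $g:\Sigma^4\to r$ and a system $S^*$ which is $g$-prepared at each of its indices.
\end{thm}

\begin{proof}
We first show that for every system $S$ with least index $n$, there are $g$ and $S'\le S$ with least index $n$ such that $S'$ is $g$-prepared at $n$.

By Lemma \ref{lem.generic}, the set $\cS$ of $n$-models which contain $S$ and are generic for $\cF_n$ is stationary. Let $N\in\cS$. For each index $m>n$ and each $e\in\Sigma$, the set of $R\in Q_n$ which reach $\cF_m$ along $\ell^e_{nm}$ belongs to $\cF_n\cap N$. It therefore contains $R_N$, so $(\ell^e_{nm},\cF_m)$ is a target for $N$. Attach to each of these targets the set of all cells realizing it. Since every target is realized, this gives an $N$-frame with skeleton $\sk_n(S)$. By Theorem \ref{thm.frame}, there is a smaller $N$-frame $\Phi_N$ which is $g_N$-homogeneous for some $g_N$.

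By \eqref{eq.skeleton} and pressing down, there is a stationary $\cS'\sse\cS$ on which $\sk(\Phi_N)$ is constant and $g_N$ has a constant value $g$. Define
\[
\cF'=\bigl\{A\sse Q_n:\{N\in\cS':R_N\notin A\}\text{ is nonstationary}\bigr\}.
\]
The club filter on $\cS'$ is normal and fine, and $R_N=N\cap\Omega$. It follows that $\cF'$ is a cell. It extends $\cF_n$, because $R_N\in A$ whenever $A\in\cF_n\cap N$ and $N\in\cS'$.

Let $S'$ have least index $n$ and cell $\cF'$ at $n$, and let $\sk_n(S')$ be the constant value of $\sk(\Phi_N)$. The pairs $(\ell,\cG)$ in this skeleton are targets for every $N\in\cS'$, so each such $\ell$ joins $\cF'$ to $\cG$. Thus $S'$ is a system, and $S'\le S$. For every $z\in H(\chi)$, the set $\{R_N:z\in N\in\cS'\}$ belongs to $\cF'$. Hence $S'$ is $g$-prepared at $n$.

Now start with any system $S_0$. Given $S_j$ with least index $n_j$, find $S'_j\le S_j$ which is $g_j$-prepared at $n_j$, and delete the index $n_j$ from $S'_j$ to get $S_{j+1}$. Choose $g$ such that $I^*=\{n_j:g_j=g\}$ is infinite. Let $S^*$ have index set $I^*$, with the cell at $n_j$ and the links leaving $n_j$ taken from $S'_j$. This is a system by Fact \ref{fact.links}(2). For $n_j\in I^*$ we have $\sk_{n_j}(S^*)\le\sk_{n_j}(S'_j)$, so $S^*$ is $g$-prepared at $n_j$.
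\end{proof}

\section{The induced Ramsey theorem via prepared systems}\label{sec.embedding}

We build the required copy one vertex at a time. The links keep available all possible labels of the triples formed by one chosen vertex and two future vertices.

\medskip
\noindent{\bf Set-up.}
Fix $g$ and $S^*$ as in Theorem \ref{thm.prepared}. Call a triple in $V$ {\em correct} if its color is the value of $g$ at its type. For $k<\om$, let $T_k$ be the finite set of all functions $\pi:[k]^1\cup[k]^2\to\Sigma$. Given $v_0<\dots<v_{k-1}<y$ in $V$, we say that $y$ has {\em profile} $\pi\in T_k$ over $v_0,\dots,v_{k-1}$ if
\[
\lab(v_j,y)=\pi(j)\quad(j<k),\qquad \lab(v_i,v_j,y)=\pi(i,j)\quad(i<j<k).
\]

\begin{defn}\label{defn.stage}
A {\em stage of length $k$} consists of vertices $v_0<\dots<v_{k-1}$, systems $S^\tau\le S^*$ for $\tau\in\Sigma^k$, and profiles $\pi_m\in T_k$ for $m\in I$. Here all the systems have the same index set $I$ and the same cells $\cF_m$, and the links of $S^\tau$ are denoted by $\ell^{\tau,f}_{mm'}$. We require the following.
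\begin{enumerate}
\item[(a)] Each $v_j$ lies in $\bigcup_{m<\min I}V_m$, and all triples from $\{v_j:j<k\}$ are correct.
\item[(b)] Each member of $T_k$ equals $\pi_m$ for infinitely many $m\in I$.
\item[(c)] For each $m\in I$ and $\cF_m$-almost all $R$, the vertex $x_R$ has profile $\pi_m$, and the triples $\{v_i,v_j,x_R\}$ with $i<j<k$ are correct.
\item[(d)] If $(x,y)$ lies in the relation of $\ell^{\tau,f}_{mm'}$ and $j<k$, then
\[
b_x(a_{v_j},a_y)=\tau(j)\quad\text{and}\quad c_{v_j}(x,y)=g\bigl(\pi_m(j),\pi_{m'}(j),f,\tau(j)\bigr).
\]
\end{enumerate}
\end{defn}

\begin{lem}[Extension Lemma]\label{lem.extension}
Given a stage of length $k$ and $\pi\in T_k$, there is a stage of length $k+1$ with the same first $k$ vertices in which $v_k$ has profile $\pi$ over $v_0,\dots,v_{k-1}$.
\end{lem}

\begin{proof}
Choose $n\in I$ with $\pi_n=\pi$. The cell $\cF_n$ is countably complete and extends the cell of $S^*$ at $n$. Hence there is an $R\in Q_n$ with the following three properties.
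\begin{enumerate}
\item The vertex $x_R$ is as in (c).
\item $R$ reaches $\cF_m$ along $\ell^{\tau,e}_{nm}$, for all $m>n$ in $I$, $\tau\in\Sigma^k$, and $e\in\Sigma$.
\item There are an $n$-model $N$ containing $\langle S^\tau:\tau\in\Sigma^k\rangle$, with $R_N=R$, and a $g$-homogeneous $N$-frame $\Phi$ with $\sk_n(S^*)\le\sk(\Phi)$.
\end{enumerate}
Put $v_k=x_R$. We use the notions of Section \ref{sec.frames} for this $N$, so that $v=v_k$ and $\alpha=a_{v_k}$.

Let $I'=I\setminus(n+1)$. By (b), we can extend each $\pi_m$, for $m\in I'$, to some $\pi'_m\in T_{k+1}$ so that every member of $T_{k+1}$ occurs infinitely often. The finitely many fibers of the map $m\mapsto\pi'_m$ will be called {\em classes}. Put $e_m=\pi'_m(k)$, and define $\tau_m\in\Sigma^k$ by $\tau_m(j)=\pi'_m(j,k)$.

By (2) and (3), for $m\in I'$ and $e\in\Sigma$ the pair $(\ell^{\tau_m,e}_{nm},\cF_m)$ is a target below the corresponding target of $\Phi$. Let $p_m$ be the position with these targets whose open sets consist of the members of the corresponding open sets of $\Phi$ which realize them. Let $\vec p=\langle p_m:m\in I'\rangle$. For every row $\vec q\le\vec p$ and every $\tau\in\Sigma^k$, the row $\vec q$ with the links of $S^\tau$ is a frame below $\Phi$.

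Call a pair $(\cX,\cY)$ of cells, of levels $m<m'$ in $I'$, {\em good} if
\[
(\cX,\cY)\in W\bigl(\ell^{\tau,f}_{mm'},\,s,\,g(e_m,e_{m'},f,s)\bigr)\quad\text{for all }\tau\in\Sigma^k\text{ and }f,s\in\Sigma.
\]
The good pairs form an open set $D$. Call a row {\em rich} if its index set has infinite intersection with every class. The row $\vec p$ is rich.

\begin{claim}\label{claim.step}
Let $\vec q\le\vec p$ be a rich row with least index $m$. There are $\cX\in\cO^{e_m}_{q_m}$ and a rich row $\vec q\,'\le\vec q$, all of whose indices exceed $m$, such that $\cO^{e_{m'}}_{q'_{m'}}\sse D(\cX)$ for every index $m'$ of $\vec q\,'$.
\end{claim}

\begin{proof}
For each class $K$, let $K'$ be the set of indices of $\vec q$ in $K\setminus\{m\}$, and let $e_K$ be the common value of $e_{m'}$ for $m'\in K$. Let $\cA_K$ be the set of cells $\cX$ of level $m$ such that $D(\cX)$ is $e_K$-large in $q_{m'}$ for infinitely many $m'\in K'$. This set is open.

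Let $q\le q_m$ be any position, and consider the row consisting of $q$ and the positions $q_{m'}$ for $m'\in K'$. Apply the $g$-homogeneity of $\Phi$ at $m$ to the finitely many frames formed by this row and the links of the systems $S^\tau$, with $(d,e)=(e_m,e_K)$. It follows that $\cA_K$ meets $\cO^{e_m}_q$.

We can therefore apply Lemma \ref{lem.positions}(2) once for each class, and obtain $q\le q_m$ with $\cO^{e_m}_q\sse\bigcap_K\cA_K$. Take any $\cX\in\cO^{e_m}_q$. Let the indices of $\vec q\,'$ be the indices $m'>m$ of $\vec q$ for which $D(\cX)$ is $e_{m'}$-large in $q_{m'}$, and let $q'_{m'}\le q_{m'}$ witness this.
\end{proof}

Apply Claim \ref{claim.step} $\om$ times, starting from $\vec p$. Before each application, delete finitely many indices, so that the successive least indices $m_0<m_1<\cdots$ visit every class infinitely often. We obtain cells $\cX_j$ of level $m_j$ such that $(\cX_i,\cX_j)$ is good whenever $i<j$, and
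\begin{equation}\label{eq.realize}
\cX_j\text{ realizes }(\ell^{\tau_m,e_m}_{nm},\cF_m),\quad\text{where }m=m_j.
\end{equation}

The new stage has index set $\{m_j:j<\om\}$, cells $\cX_j$, and profiles $\pi'_{m_j}$. Let $i<j$, $m=m_i$, $m'=m_j$, $\tau\in\Sigma^k$, and $f,s\in\Sigma$. Since $(\cX_i,\cX_j)$ is good, we can choose a link
\[
\ell^{\tau^\frown s,f}_{mm'}\le\ell^{\tau,f}_{mm'}[\alpha\mapsto s]
\]
which joins $\cX_i$ to $\cX_j$ and on whose relation $c_{v_k}$ has constant value $g(e_m,e_{m'},f,s)$. These links define systems $S^{\tau^\frown s}\le S^\tau\le S^*$.

For the new stage, (a) follows from (1), and (b) from the choice of the $m_j$. Condition (d) is inherited for $j<k$, and holds for $j=k$ by the choice of the links. To verify (c), let $m=m_j$. By \eqref{eq.realize}, for $\cX_j$-almost all $R'$ the vertex $y=x_{R'}$ satisfies the old condition (c), and $(v_k,y)$ lies in the relation of $\ell^{\tau_m,e_m}_{nm}$. This relation is contained in $[0\mapsto e_m]$, so $\lab(v_k,y)=e_m$ by \eqref{eq.labels}. For $i<k$, the old condition (d) gives
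\[
\lab(v_i,v_k,y)=\tau_m(i)\quad\text{and}\quad c(\{v_i,v_k,y\})=g\bigl(\pi_n(i),\pi_m(i),e_m,\tau_m(i)\bigr).
\]
Thus $y$ has profile $\pi'_m$. The quadruple on the right is the type of $\{v_i,v_k,y\}$, so this triple is correct.
\end{proof}

The main theorem now follows by recursion.

\begin{thmmain}
Let $\Sigma$ be a finite set with at least two elements. There is a $\Sigma$-structure $\bG$ of cardinality $2^{\beth_\om}$ with the following property. For every positive integer $r$ and every coloring of the triples of $\bG$ with $r$ colors, there is a function $g:\Sigma^4\to r$ such that every $\Sigma$-structure of order type $\om$ has a copy in $\bG$ in which the color of each triple is the value of $g$ at its type.
\end{thmmain}

\begin{proof}
Let $\bG$ be the structure of Subsection \ref{subsec.structures}, which depends only on $\Sigma$. Given the coloring, take $g$ and $S^*$ from Theorem \ref{thm.prepared}. Let $\bB$ be a $\Sigma$-structure on $\om$ with its usual order. The system $S^*$, with empty profiles, is a stage of length $0$. Given a stage of length $k$, apply Lemma \ref{lem.extension} to the profile that $k$ has over $0,\dots,k-1$ in $\bB$. The resulting map $k\mapsto v_k$ is an embedding of $\bB$ into $\bG$. By condition (a), every triple in its image is correct.
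\end{proof}

\section{Conclusion}

Theorem \ref{thm.main} extends the theorem of Erd\H{o}s, Hajnal, and P\'osa from pairs to triples within ZFC. Three related questions are not settled here.

The first is the case of countable $k$-uniform hypergraphs for $k\ge4$. There a vertex induces a coloring of triples or larger sets, while Theorem \ref{thm.frame} handles only colorings of pairs. The second is the case of infinitely many colors, which Shelah \cite[Question 8.12]{Shelah666} asked about for countable graphs. Our arguments by minimality in Lemmas \ref{lem.pigeonhole} and \ref{lem.onestep} need the number of colors to be finite. The third is the least cardinality of a host in Theorem \ref{thm.hypergraphs}. We do not know whether the bound $2^{\beth_\om}$ can be lowered.

\end{document}
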